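\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Sharp Threshold for Finite Time Singularity of an Axisymmetric Model for the 3D Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hou--Lei model, obtained from the axisymmetric Navier--Stokes equations by dropping convection, outside a cylinder and under a Neumann--Robin boundary condition with parameter $\beta$. Hou, Lei, Wang and Zou showed that the inviscid model blows up for certain data when $\beta\ge 2+\sqrt{4+\pi^2}\approx5.72$. We find the exact range of nonresonant $\beta$ for which blow-up occurs, with and without viscosity. When the vorticity obeys the same boundary condition as the stream function, the fully viscous model has smooth finite energy data that blow up if and only if $\beta>\pi K_2(\pi)/K_1(\pi)\approx4.73$. Below this value every solution is global. Above it, a solution with positive swirl blows up exactly when one explicit moment becomes nonnegative, and we determine the blow-up rate up to a logarithm. The threshold is the same if only one of the two equations is viscous. The inviscid model has singular solutions for every nonresonant $\beta$.
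\end{abstract}

\section{Introduction}

Whether viscosity can prevent the breakdown of a smooth incompressible flow in three dimensions is a central question of mathematical fluid mechanics. Singular solutions have recently been constructed for the Euler equations \cite{ABC} and for the forced Navier--Stokes equations (see \cite{LR} and the work of OpenAI cited there), and an unforced construction has been announced by Alp\"oge and Buckmaster. Model equations serve a complementary purpose. They separate the effects of stretching, convection and diffusion, and one can hope to say exactly when they blow up.

Starting from the variables $(u,\omega,\psi)=(u^\theta,\omega^\theta,\psi^\theta)/r$ of Hou and Li \cite{HLi}, Hou and Lei \cite{HL09} removed convection from the axisymmetric Navier--Stokes equations. If we allow the two viscosities $\nu_1,\nu_2\ge0$ to differ, their model reads
\begin{equation}\label{model}
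\begin{cases}
u_t=\nu_1\Delta u+2u\psi_z,\\
\omega_t=\nu_2\Delta\omega+(u^2)_z,\\
-\Delta\psi=\omega,
\end{cases}
\qquad \Delta=\partial_r^2+\frac3r\partial_r+\partial_z^2 .
\end{equation}
They gave numerical evidence that it develops singularities.

Hou, Shi and Wang \cite{HSW} proved blow-up in rectangular domains with a Dirichlet--Robin condition. Their argument tests the equation for $\log u$ against a positive weight. It allows $\nu_2>0$, with a Robin condition for $\omega$ as well (see also \cite{HSW2}), but it assumes $\nu_1=0$. Hou, Lei, Wang and Zou \cite{HLWZ} treated the exterior of a cylinder, with $\psi_r+\beta\psi=0$ on the wall. Their Theorem 2.2 gives blow-up when $\nu_1=\nu_2=0$, $\beta\ge2+\sqrt{4+\pi^2}$, and the data satisfy three integral inequalities. The related papers \cite{HL12,HLLWZ} also concern the inviscid model. Versions of \eqref{model} with weakened or strengthened convection were studied numerically in \cite{HJL} and analytically in \cite{HLW}. Viscous blow-up has been proved for one-dimensional relatives of the model \cite{HW,Sh}. We have found no proof in the literature of blow-up for \eqref{model} itself with $\nu_1,\nu_2>0$.

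In this paper we prove such a result in the setting of \cite{HLWZ}, for the optimal range of $\beta$. We also characterize the singular viscous solutions with positive swirl. In the inviscid case we remove two of the three inequalities of \cite{HLWZ}, and we show that singular solutions exist for every nonresonant $\beta$.

We keep from \cite{HSW,HLWZ} the idea of testing $\log u$, and add three ingredients. First, under the Robin condition the Laplacian does have a positive decaying eigenfunction in the exterior domain, and its eigenvalue changes sign at the threshold. We use the corresponding moment as in Kaplan's method \cite{Ka}. Second, we construct a compactly supported test function whose image under the nonlocal operator of the model is positive in the whole domain. This is an anti-maximum principle in the spirit of \cite{CP}, and it lets us control the viscous term in the equation for $\log u$ by Picone's identity. Third, we show that a single moment dominates all negative directions of the energy. Since the problem is effectively two-dimensional away from the axis, that moment decides regularity.

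The viscous singularities found here draw energy through the wall. We do not settle whether the fully viscous model can blow up with nonincreasing positive energy in a domain containing the axis.

Section 2 states the results. Section 3 contains the blow-up proofs, Section 4 treats global regularity and the blow-up rate, and Section 5 provides the linear theory and local well-posedness.

\section{Main Results}

As in \cite{HLWZ}, we regard $\Delta$ as the Laplacian on
\[
\Omega=\{(x,z)\in\mathbb R^4\times\mathbb R:\ r=|x|>1,\ 0<z<1\}.
\]
All functions are real and depend only on $(r,z)$. We write
\[
\ip fg=\int_0^1\!\!\int_1^\infty fg\,r^3\,dr\,dz,\qquad \|f\|^2=\ip ff .
\]
The boundary conditions of \cite{HLWZ} are
\begin{equation}\label{bc}
(\psi_r+\beta\psi)|_{r=1}=0,\qquad \psi_z=u=0\quad\text{on } z=0,1 .
\end{equation}
If $\nu_1>0$ we add $u|_{r=1}=0$. If $\nu_2>0$ we add $\omega_z=0$ on $z=0,1$ and one of
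\[
\text{(R)}\quad(\omega_r+\beta\omega)|_{r=1}=0,
\qquad\qquad
\text{(D)}\quad\omega|_{r=1}=0 .
\]
Condition (R) is the analogue of the choice in \cite{HSW,HSW2}. The case $\nu_2=0$ is counted under (R). The $z$-averages of $\psi$ and $\omega$ decouple from the rest of the system, so we take them to be zero. Then $\psi$ is determined by $v=\psi_z$.

Let $K_j$ be the modified Bessel functions of the second kind, and put
\begin{equation}\label{betan}
b(\kappa)=\frac{\kappa K_2(\kappa)}{K_1(\kappa)}=2+\frac{\kappa K_0(\kappa)}{K_1(\kappa)},
\qquad \beta_n=b(n\pi),\quad n\ge1 .
\end{equation}
The function $b$ increases strictly from $2$ to $\infty$, and $\beta_1\approx4.73$. The elliptic problem for $\psi$ is invertible exactly when $\beta\notin\{\beta_1,\beta_2,\dots\}$. We call such a real number \emph{nonresonant}, and assume throughout that $\beta$ is nonresonant.

Let $B$ be $-\Delta$ with domain
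\[
D(B)=\{f\in H^2(\Omega):\ (f_r+\beta f)|_{r=1}=0,\ f=0\text{ on }z=0,1\}.
\]
Let $A$ be $-\Delta$ with domain $H^2\cap H^1_0$, and let $\Lambda$ be $-\partial_z^2$ with Dirichlet conditions on $z=0,1$. Set $\widetilde B=B$ under (R) and $\widetilde B=A$ under (D). Let $\mathcal U$ consist of the $H^2$ functions that satisfy the boundary conditions imposed on $u$. Since $\omega_z=Bv$, the problem takes the form
\begin{align}
u(t)&=e^{-\nu_1tA}u_0+2\int_0^te^{-\nu_1(t-s)A}(uv)(s)\,ds,\label{mu}\\
Bv(t)&=e^{-\nu_2t\widetilde B}Bv_0-\int_0^te^{-\nu_2(t-s)\widetilde B}\Lambda(u^2)(s)\,ds .\label{mv}
\end{align}

\begin{thm}\label{local}
For every $(u_0,v_0)\in\mathcal U\times D(B)$, the system \eqref{mu}--\eqref{mv} has a unique maximal solution $(u,v)\in C([0,T^*);\mathcal U\times D(B))$. If $T^*<\infty$, then
\[
\int_0^{T^*}\big(\|u\|_{L^\infty}+\|\psi_z\|_{L^\infty}\big)\,dt=\infty .
\]
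\end{thm}

All data below belong to this class. So do the solutions of \cite{HLWZ}, which therefore leave $H^3\times H^4$ no later than $T^*$. Our main theorem is the following.

\begin{thm}\label{main}
Assume {\rm(R)}. If $\beta>\beta_1$, or if $\nu_1=\nu_2=0$, there is $u_0\in C_c^\infty(\Omega)$ such that the solution with $\psi_0=0$ blows up in finite time. In the remaining case, $\beta<\beta_1$ and $\nu_1+\nu_2>0$, every solution is global.
\end{thm}

The next results describe the data that blow up. For $\beta>\beta_1$ define $\kappa>\pi$ by $b(\kappa)=\beta$, and set
\begin{equation}\label{phi}
\theta(r)=c_\kappa\frac{K_1(\kappa r)}r,\qquad
\phi=\theta(r)\sin\pi z,\qquad X(t)=\ip{\psi_z(t)}{\phi},
\end{equation}
where $c_\kappa>0$ is chosen so that $\|\phi\|=1$. The energy norm is denoted by $\mathcal N(t)=\|u(t)\|+\|\nabla\psi(t)\|$.

\begin{thm}\label{criterion}
Assume {\rm(R)}, $\beta>\beta_1$ and $\nu_2>0$. Let $u_0\ge0$ and $u_0\not\equiv0$. If $\nu_1=0$, assume also that $u_0>0$ in $\Omega$. Then
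\[
T^*<\infty\quad\Longleftrightarrow\quad X(t)\ge0\ \text{ for some }t\in[0,T^*).
\]
In that case, for $t$ near $T^*$,
\begin{equation}\label{rate}
\frac{c}{T^*-t}\le X(t)\le\mathcal N(t)\le\frac{C|\log(T^*-t)|}{T^*-t},
\end{equation}
with $c,C>0$ depending on the solution, and $\liminf_{t\to T^*}(T^*-t)\mathcal N(t)<\infty$.
\end{thm}

Thus, with full viscosity and $\psi_0=0$, every nontrivial nonnegative swirl blows up, however small it is. This reflects the linear instability of the zero solution under (R). Blow-up itself does not depend on that instability. The next theorem also covers (D), for which the linearized equations are decaying heat equations.

\begin{thm}\label{large}
Let $\beta>\beta_1$ and $\nu_1,\nu_2\ge0$, and assume {\rm(R)} or {\rm(D)}. There are a compact set $\Sigma\subset\Omega$, depending only on $\beta$, and a constant $C=C(\beta,\nu_1,\nu_2,\psi_0)$ with the following property. If $u_0\ge0$ and $m=\min_\Sigma u_0>C$, then $T^*\le C/m$.
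\end{thm}

To state the inviscid result, let $y$ solve
\begin{equation}\label{y}
y''+\frac3ry'=\pi^2y,\qquad y(1)=1,\quad y'(1)=-\beta ,
\end{equation}
so that $|y|\le Ce^{\pi r}$. Let $\mathcal G$ be the set of continuous $g\ge0$ on $[1,\infty)$ such that $g=O(e^{-\lambda r})$ for some $\lambda>\pi$ and $\int_1^\infty gy\,r^3dr\ge0$.

\begin{thm}\label{inviscid}
Let $\nu_1=\nu_2=0$.

{\rm(A)} Let $\beta>\beta_1$ and $u_0^2>0$ in $\Omega$. Then $T^*<\infty$ if $X(0)\ge0$, and also if $\ip{\psi_{0z}}{g\sin\pi z}>0$ for some $g\in\mathcal G$. In particular, for every $\psi_0$ the solution blows up forward or backward in time.

{\rm(B)} Let $\beta$ be any nonresonant number, and suppose that $\psi_{0z}\ge0$ on some nonempty open set. There are $\bar u\in C_c^\infty(\Omega)$ and $C>0$ such that, for every $\varepsilon>0$, the solution with $u_0=\varepsilon\bar u$ has $T^*\le C/\varepsilon$. If $\beta<\beta_1$, then $\mathcal N$ stays bounded up to $T^*$.
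\end{thm}

\begin{rem}\label{compare}\upshape
Suppose $g=\varphi''+\frac3r\varphi'-\pi^2\varphi$, where $\varphi'(1)+\beta\varphi(1)=0$ and $\varphi,\varphi'=O(e^{-\lambda r})$ with $\lambda>\pi$. Green's identity gives $\int gy\,r^3dr=0$. Taking $\varphi=\theta$ shows that $\theta\in\mathcal G$. Taking $\varphi=e^{-\beta r^2/2}$ gives $g=(\beta^2r^2-4\beta-\pi^2)\varphi$. This is the weight of \cite{HLWZ}, and it is nonnegative when $\beta\ge2+\sqrt{4+\pi^2}$. Hence (A) contains \cite[Theorem 2.2]{HLWZ}, without its two conditions involving $\log u_0^2$.
\end{rem}

Large global solutions exist above the threshold as well.

\begin{thm}\label{global}
Assume {\rm(R)}, $\beta>\beta_1$ and $\nu_1+\nu_2>0$. For any $(u_0,v_0)$, the solution with data $(u_0,v_0-M\phi)$ is global for all sufficiently large $M$.
\end{thm}

We do not know whether the sign assumption on $u_0$ in Theorem \ref{criterion} can be dropped, or whether $\beta_1$ is also the threshold under (D).

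\section{Finite Time Singularity in the Exterior Domain}

Write $B=L+\Lambda$, where $L=-\partial_r^2-\frac3r\partial_r$ carries the Robin condition at $r=1$. The following facts are proved in Section 5.

\begin{lem}\label{linear}
{\rm(i)} The operators $A$ and $B$ are self-adjoint and bounded below, and they commute with $\Lambda$. Their graph norms are equivalent to the $H^2$ norm, and their semigroups preserve positivity.

{\rm(ii)} The operator $B$ is invertible, $P=\Lambda B^{-1}$ is bounded and self-adjoint, and $\ip{|B|f}f\simeq\|f\|_{H^1}^2$ on $D(B)$.

{\rm(iii)} If $\beta<\beta_1$, then $B$ is positive. If $\beta>\beta_1$, its negative spectrum consists of the simple eigenvalues $-\mu_n$, with normalized eigenfunctions $\phi_n$, where
\[
\mu_n=\kappa^2-n^2\pi^2,\qquad \phi_n=\theta(r)\sin n\pi z,\qquad 1\le n<\kappa/\pi .
\]
In that case $(L+\lambda)^{-1}$ preserves positivity for $\lambda>\kappa^2$.
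\end{lem}

Under (R), equation \eqref{mv} says that $v_t=-\nu_2Bv-P(u^2)$. If $\beta>\beta_1$, the moments $X_n=\ip v{\phi_n}$ therefore satisfy
\begin{equation}\label{Xn}
X_n(t)=e^{\nu_2\mu_nt}X_n(0)+\frac{n^2\pi^2}{\mu_n}\int_0^te^{\nu_2\mu_n(t-s)}\ip{u^2(s)}{\phi_n}\,ds .
\end{equation}
Note that $X_1=X$. We set
\[
J(t)=\int_0^t\ip{u^2(s)}{\phi}\,ds .
\]
The main step is the construction of the test function.

\begin{lem}\label{test}
Let $\beta>\beta_1$, $g\in\mathcal G$ and $\delta>0$. There are $\chi\in C_c^\infty(\Omega)$ and $c>0$ such that $\Phi=\chi^2$ satisfies
\[
\|\Phi-g\sin\pi z\|<\delta,\qquad -P\Phi\ge c\,\phi\quad\text{in }\Omega .
\]
\end{lem}

\begin{proof}
Add to $g$ a small nonnegative bump supported where $y>0$, and then approximate in $L^2(r^3dr)\cap L^1(e^{\pi r}r^3dr)$. In this way we may assume that $g=\chi_1^2$ with $\chi_1\in C_c^\infty(1,\infty)$, and that $\int gy\,r^3dr>0$.

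\emph{Step 1: the radial factor.} Let $k(r)=K_1(\pi r)/(rK_1(\pi))$. It solves the differential equation in \eqref{y}, with $k(1)=1$ and $k'(1)=-\beta_1$. Hence $r^3(k'y-ky')\equiv\beta-\beta_1$. The function $\vartheta=-(L+\pi^2)^{-1}g$ satisfies
\[
\vartheta''+\frac3r\vartheta'-\pi^2\vartheta=g ,
\]
and beyond the support of $g$ it equals $\alpha k$ for a constant $\alpha$. Both $\vartheta$ and $y$ satisfy the Robin condition, so
\[
\int_1^\infty gy\,r^3dr=\big[r^3(\vartheta'y-\vartheta y')\big]_1^\infty=\alpha(\beta-\beta_1).
\]
Thus $\alpha>0$. The function $r^3k^2(\vartheta/k)'$ has derivative $r^3kg\ge0$ and vanishes for large $r$, so it is nonpositive. Consequently $\vartheta/k$ decreases to $\alpha$. Since $\kappa>\pi$, we obtain
\begin{equation}\label{vartheta}
\vartheta\ge\alpha k\ge c\,\theta\quad\text{on }[1,\infty).
\end{equation}

\emph{Step 2: the higher modes.} We claim that $w_n=(L+n^2\pi^2)^{-1}Lg$ satisfies
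\begin{equation}\label{wn}
|w_n|\le Cn^{-2}\vartheta\qquad\text{for all }n\ge1 .
\end{equation}
By \eqref{vartheta} and compact support, $g+|Lg|\le C\vartheta$. For large $n$ we therefore have
\[
(L+n^2\pi^2)\vartheta=(n^2-1)\pi^2\vartheta-g\ge n^2\vartheta ,
\]
and \eqref{wn} follows from the positivity of the resolvent. Each of the finitely many remaining $w_n$ is continuous on $[1,\infty)$ and is a multiple of $K_1(n\pi r)/r$ for large $r$. It is therefore bounded by a multiple of $k$, and the claim follows.

\emph{Step 3: the cutoff in $z$.} Take $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$, and put
\[
\chi=\chi_1(r)\zeta(z)\sqrt{\sin\pi z},\qquad
h=(1-\zeta^2)\sin\pi z=\sum_{n\ge1}h_n\sin n\pi z .
\]
Then $\Phi=g\sin\pi z-gh$. Using $P=I-B^{-1}L$ on $gh$, we find
\[
-P\Phi=\pi^2\vartheta\sin\pi z+gh-\sum_{n\ge1}h_nw_n\sin n\pi z .
\]
Here $gh\ge0$. By \eqref{wn} and $|\sin n\pi z|\le n\sin\pi z$, the series is bounded in absolute value by
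\[
C\vartheta\sin\pi z\sum_{n\ge1}\frac{|h_n|}n\le C\|h\|_{L^2(0,1)}\,\vartheta\sin\pi z ,
\]
with $C$ independent of $\zeta$. Choose $\zeta$ so that $\|h\|_{L^2(0,1)}$ is small. Then $\Phi$ is close to $g\sin\pi z$, and $-P\Phi\ge\vartheta\sin\pi z\ge c\phi$.
\end{proof}

\begin{lem}\label{ode}
Let $c>0$, and let $Y$ be continuous on $[0,T)$ with
$Y(t)\ge Y_0+c\int_0^t(t-s)e^{Y(s)}ds$. Then $T\le\pi(2c\,e^{Y_0})^{-1/2}$.
\end{lem}

\begin{proof}
The right-hand side $Z$ satisfies $Z''\ge ce^Z$, $Z(0)=Y_0$ and $Z'(0)=0$. Hence $Z'\ge(2c(e^Z-e^{Y_0}))^{1/2}>0$ for $t>0$. Separate variables and use $\int_0^\infty(e^s-1)^{-1/2}ds=\pi$.
\end{proof}

We now derive the basic inequality. Let $\Phi=\chi^2$ be given by Lemma \ref{test}, rescaled so that $\ip\Phi1=1$. Suppose that $u_0\ge0$, and that $u_0>0$ on $\operatorname{supp}\chi$. If $\nu_1=0$, then $u=u_0\exp(2\int_0^tv\,ds)$. If $\nu_1>0$, the comparison principle gives
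\[
u(t)\ge\exp\Big(-2\int_0^t\|v\|_{L^\infty}ds\Big)e^{-\nu_1tA}u_0 .
\]
The right-hand side is positive in $\Omega$ for $t>0$, for any nontrivial $u_0\ge0$. In both cases $u$ is continuous and positive on $\operatorname{supp}\chi\times[0,T^*)$. Hence $Y=\ip{\log u^2}\Phi$ is a $C^1$ function of time, and
\[
Y'=2\nu_1\ip{\Delta u}{\chi^2/u}+4\ip v\Phi .
\]
Integration by parts gives Picone's identity
\[
\ip{\Delta u}{\chi^2/u}=\|\chi\nabla\log u-\nabla\chi\|^2-\|\nabla\chi\|^2 .
\]
To compute $\ip v\Phi$, pair \eqref{mv} with $B^{-1}\Phi$. With
\[
G(t)=\ip{e^{-\nu_2t\widetilde B}Bv_0}{B^{-1}\Phi},
\]
we arrive at
\begin{equation}\label{key}
Y'(t)\ge4G(t)-2\nu_1\|\nabla\chi\|^2
+4\int_0^t\ip{u^2(s)}{e^{-\nu_2(t-s)\widetilde B}(-P\Phi)}\,ds .
\end{equation}
Jensen's inequality gives $\ip{u^2}\Phi\ge e^Y$, and $\phi\ge c\Phi$ because $\Phi$ has compact support. Under (R) we also have $e^{-tB}(-P\Phi)\ge ce^{\mu_1t}\phi\ge c\phi$ for all $t\ge0$. So under (R),
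\begin{equation}\label{keyR}
Y'\ge4G-2\nu_1\|\nabla\chi\|^2+cJ,\qquad J'\ge c\,e^Y ,
\end{equation}
with $c>0$ independent of time.

\begin{proof}[Proof of Theorem \ref{large}]
Fix one test function as above and let $\Sigma=\operatorname{supp}\chi$. For $0\le t\le\nu_2$ we have $e^{-t\widetilde B}(-P\Phi)\ge c\Phi$. Under (R) this was just shown. Under (D) it holds because $-P\Phi\ge c\phi$ and $e^{-tA}\phi$ is continuous and positive on $\Omega\times[0,\nu_2]$. Also, $G$ is bounded on $[0,1]$. Integrating \eqref{key} gives
\[
Y(t)\ge\log m^2-C+c\int_0^t(t-s)e^{Y(s)}ds,\qquad t<\min(T^*,1),
\]
with constants independent of $u_0$. By Lemma \ref{ode}, $\min(T^*,1)\le C/m$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of blow-up in Theorem \ref{criterion}]
Suppose $X(t_0)\ge0$. For $t>t_0$ we have $u(t)>0$ in $\Omega$, and $X(t)>0$ by \eqref{Xn}. After a shift of time we may thus assume that $u_0>0$ and $X(0)>0$. Apply Lemma \ref{test} with $g=\theta$ and $\delta=X(0)/(2\|v_0\|)$. Since $\|e^{-tB}\|=e^{\mu_1t}$, we have, before rescaling $\Phi$,
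\[
G(t)=\ip{v_0}{e^{-\nu_2tB}\Phi}\ge e^{\nu_2\mu_1t}\big(X(0)-\delta\|v_0\|\big)
=\tfrac12e^{\nu_2\mu_1t}X(0).
\]
As $\nu_2>0$, the integral $\int_0^t(4G-2\nu_1\|\nabla\chi\|^2)\,ds$ is bounded below on $[0,\infty)$. Now \eqref{keyR} and Lemma \ref{ode} give $T^*<\infty$. The converse and the rate are proved in Section 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inviscid}(A)]
By the symmetry $u\mapsto-u$ we may assume $u_0>0$. If $\ip{v_0}{g\sin\pi z}>0$, Lemma \ref{test} provides $\Phi$ with $G\equiv\ip{v_0}\Phi>0$. Then \eqref{keyR} and Lemma \ref{ode} give $T^*<\infty$. If $X(0)\ge0$, then $X(t)>0$ for $t>0$, and we apply the previous case at a positive time with $g=\theta$. Finally, the inviscid system is invariant under $(u,v)(t)\mapsto(u,-v)(-t)$, which reverses the sign of $X(0)$.
\end{proof}

For $\beta<\beta_1$ the operator $P$ is positive, so no $\Phi\in L^2$ can have the positivity properties in Lemma \ref{test}. We use instead a test function that is only integrable. It is a sum of bumps at dyadic scales, a device familiar from work on the Euler equations such as \cite{BL}.

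\begin{proof}[Proof of Theorem \ref{inviscid}(B)]
We work in the plane of $\xi=(r,z)$. Let $O$ be a disc with center $\xi_*$ and closure in $(1,\infty)\times(0,1)$, on which $v_0\ge0$. Take a radial function $\eta\ge0$ in $C_c^\infty(\{|\xi|<1/20\})$ with $\int\eta\,d\xi=1$. For small $\ell>0$ and $j\ge0$ put
\[
\ell_j=2^{-j}\ell,\qquad \xi_j=\xi_*+(0,\ell_j),\qquad
F_j=\ell_j^{-2}\eta\Big(\frac{\xi-\xi_j}{\ell_j}\Big),\qquad \Phi_j=r^{-3/2}F_j .
\]
The discs $D_j=\{|\xi-\xi_j|<\ell_j/10\}$ are disjoint. They lie in the disc $O'$ concentric with $O$ and of half its radius.

Let $N_j=-\frac1{2\pi}\log|\cdot|*F_j$. Outside the support of $F_j$ it equals $-\frac1{2\pi}\log|\xi-\xi_j|$, so that there
\[
\partial_z^2N_j=\frac{d_z^2-d_r^2}{2\pi|d|^4},\qquad d=(d_r,d_z)=\xi-\xi_j .
\]
If $\xi\in D_i$ and $j\ne i$, then $|d_r|\le\ell_i/10$ and $|d_z|\ge4\ell_i/10$. If moreover $j>i$, then $|d|\le11\ell_i/10$. Using scaling for the case $j=i$, we obtain on $D_i$
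\[
|\partial_z^2N_j|\le C_1\ell_i^{-2}\ \ (\text{all }j),\quad
\partial_z^2N_j\ge0\ \ (j<i),\quad
\partial_z^2N_j\ge\tfrac1{10}\ell_i^{-2}\ \ (j>i),
\]
where $C_1$ depends only on $\eta$. Fix $a\in(1/2,1)$ with $a/(10(1-a))\ge C_1+2$. Then
\begin{equation}\label{newton}
\sum_{j\ge0}a^j\partial_z^2N_j\ge2a^i\ell_i^{-2}\quad\text{on }D_i .
\end{equation}
Fix also $\sigma\in(0,1)$ with $2^\sigma a<1$.

Next we compare $N_j$ with $H_j=r^{3/2}B^{-1}\Phi_j$. The operator $B^{-1}$ is self-adjoint and maps $L^2$ to $L^\infty$, and $\int F_j\,d\xi=1$. By duality, $\|H_j\|_{L^2(O)}\le C$. The difference $R_j=H_j-N_j$ solves
\[
\Big(-\partial_r^2-\partial_z^2+\frac3{4r^2}\Big)R_j=-\frac3{4r^2}N_j\quad\text{in }O .
\]
By scaling, $\|N_j\|_{C^\sigma(O)}\le C\ell_j^{-\sigma}$. The interior Schauder estimate gives $\|R_j\|_{C^2(O')}\le C\ell_j^{-\sigma}$, with $C$ independent of $j$ and $\ell$. Fix $\ell$ so small that
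\[
\sum_{j\ge0}a^j\|R_j\|_{C^2(O')}\le C\ell^{-\sigma}\le\ell^{-2}.
\]
Let $\Phi=\sum_ja^j\Phi_j\in L^1$. Since $-P\Phi_j=r^{-3/2}\partial_z^2H_j$ and $\ell^{-2}\le a^i\ell_i^{-2}$, we deduce from \eqref{newton} that
\begin{equation}\label{chain}
\sum_ja^j(-P\Phi_j)\ge c\,\Phi,\qquad
\sum_ja^j|P\Phi_j|\le C\ell_i^{-2}\qquad\text{on }D_i ,
\end{equation}
with constants independent of $i$.

Choose $\widetilde\eta\ge0$ in $C_c^\infty(\{|\xi|<1/10\})$, equal to $1$ on $\operatorname{supp}\eta$, and define
\[
\bar u=\sum_{j\ge0}e^{-j^2}\,\widetilde\eta\Big(\frac{\xi-\xi_j}{\ell_j}\Big).
\]
The series converges in every $C^m$, so $\bar u\in C_c^\infty(\Omega)$. Let $u_0=\varepsilon\bar u$. On compact subintervals of $[0,T^*)$, the function $u=u_0\exp(2\int_0^tv\,ds)$ vanishes outside $\bigcup D_i$ and is $O(e^{-i^2})$ on $D_i$. The second bound in \eqref{chain} then justifies summation under the integral, and the first gives
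\[
\frac d{dt}\ip v\Phi=\sum_ja^j\ip{u^2}{-P\Phi_j}\ge c\ip{u^2}\Phi .
\]
Rescale $\Phi$ so that $\ip\Phi1=1$, and let $Y=\ip{\log u^2}\Phi$. Since $\sum j^2a^j<\infty$, we have $Y(0)=\log\varepsilon^2-C$. Moreover $Y'(0)=4\ip{v_0}\Phi\ge0$, and $Y''\ge ce^Y$ by Jensen's inequality. Lemma \ref{ode} gives $T^*\le C/\varepsilon$. The bound on $\mathcal N$ for $\beta<\beta_1$ follows from \eqref{energy} and \eqref{equiv} below.
\end{proof}

\section{Global Regularity and the Blow-up Rate}

Assume (R) throughout this section. Let $\Pi$ be the projection onto the negative spectral subspace of $B$, and let $v^+=v-\Pi v$. Thus $\Pi=0$ if $\beta<\beta_1$. Define
\[
E=\|u\|^2+2\ip{B\Lambda^{-1}v^+}{v^+}.
\]
Pair the equation for $u$ with $2u$ and the equation for $v$ with $4B\Lambda^{-1}v^+$, and add. This gives
\begin{equation}\label{energy}
E'+2\nu_1\|\nabla u\|^2+4\nu_2\|\Lambda^{-1/2}Bv^+\|^2=4\ip{u^2}{\Pi v}.
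\end{equation}
Fourier expansion in $z$ shows that $\|\nabla\psi\|=\|\nabla\Lambda^{-1/2}v\|$. Lemma \ref{linear}(ii) therefore yields
\begin{equation}\label{equiv}
\mathcal N^2\simeq E+\|\Pi v\|^2,\qquad
\|\Lambda^{-1/2}Bv^+\|^2\ge\frac{\ip{Bv^+}{v^+}}{\|P\|}\ge c\|v^+\|_{H^1}^2 .
\end{equation}

\begin{lem}\label{continue}
Let $\nu_1+\nu_2>0$. If $T^*<\infty$, then $\|\Pi v\|$ is unbounded on $[0,T^*)$.
\end{lem}

\begin{proof}
Suppose it is bounded. All time intervals below are $(0,T^*)$. The range of $\Pi$ is a finite-dimensional subspace of $H^2$, so the right-hand side of \eqref{energy} is at most $CE$. Hence $u,v\in L^\infty L^2$, and $v\in L^2H^1$ if $\nu_2>0$. From \eqref{mu}--\eqref{mv},
\begin{align*}
\|u(t)\|_{H^2}&\le C+C\int_0^t\|v\|_{H^2}\|u\|_{H^2}\,ds,\\
\|v(t)\|_{H^2}&\le C+C\int_0^t\|u\|_{H^2}^2\,ds .
\end{align*}
If $u\in L^2H^2$ or $v\in L^1H^2$, Gronwall's inequality bounds both $H^2$ norms, which contradicts Theorem \ref{local}. We show that one of the two holds.

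\emph{Case $\nu_1>0$.} Pair the equation for $u$ with $2Au$ and use Agmon's inequality \eqref{agmon}:
\[
\frac d{dt}\|\nabla u\|^2+2\nu_1\|Au\|^2\le4\|u\|_{L^\infty}\|v\|\,\|Au\|
\le C\|Au\|^{3/2}\le\nu_1\|Au\|^2+C .
\]
Thus $u\in L^2H^2$.

\emph{Case $\nu_1=0$, $\nu_2>0$.} Now $u=u_0e^W$, where $W=2\int_0^tv\,ds$ is bounded in $H^1$. Let $Q_m=(m,m+1)\times(0,1)$ for $m\ge1$. Trudinger's inequality \cite{Tr} on a unit square $Q$ implies
\[
\int_Qe^{|f|}\,dr\,dz\le C\exp\big(C\|f\|_{H^1(Q)}^2\big).
\]
So $\int_{Q_m}e^{4W}dr\,dz\le C$, uniformly in $m$ and $t$. By the Sobolev embedding on $Q_m$,
\[
\|u^2\|^2\le C\|u_0\|_{L^\infty}^2\sum_m\sup_{Q_m}(r^3u_0^2)
\le C\sum_m\|r^{3/2}u_0\|_{H^2(Q_m)}^2\le C .
\]
Pairing the equation for $v$ with $2Bv$ gives
\[
\frac d{dt}\ip{Bv}v+\nu_2\|Bv\|^2\le\nu_2^{-1}\|P(u^2)\|^2\le C .
\]
Since $\ip{Bv}v\ge-C\|v\|^2\ge-C$, we conclude that $v\in L^2H^2$.
\end{proof}

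\begin{proof}[Proof of Theorem \ref{main}]
The singular solutions are provided by Theorems \ref{large} and \ref{inviscid}(B). If $\beta<\beta_1$ and $\nu_1+\nu_2>0$, then $\Pi=0$, and Lemma \ref{continue} gives $T^*=\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{criterion}]
Suppose $T^*<\infty$. After a shift of time we may assume $u_0>0$ in $\Omega$. Since $|\phi_n|\le n\phi$, formula \eqref{Xn} gives
\[
|\Pi v|\le C(1+J)\phi,\qquad X\ge cJ-C .
\]
By Lemma \ref{continue}, the increasing function $J$ tends to infinity at $T^*$. Hence $X\to+\infty$, which completes the proof of the equivalence.

By \eqref{energy}, $E'\le C(1+J)J'$, so $E\le C(1+J)^2$. Together with \eqref{equiv} this yields
\begin{equation}\label{NJ}
cJ-C\le X\le\mathcal N\le C(1+J).
\end{equation}
It also yields $J'\le C\|u\|^2\le C(1+J)^2$. Integrating from $t$ to $T^*$, we get $1+J(t)\ge c/(T^*-t)$. This proves the lower bound in \eqref{rate}.

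For the upper bound, fix any test function from Lemma \ref{test} and put $Z(t)=c\int_0^tJ\,ds$, with $c$ as in \eqref{keyR}. Then $Y\ge Z-C$ on $[0,T^*)$, so $Z''\ge c'e^Z$ for some $c'>0$. Also $Z'\ge0$. Lemma \ref{ode}, applied to $Z$ from time $t$ onward, gives $T^*-t\le Ce^{-Z(t)/2}$. Thus, near $T^*$,
\[
\int_0^tJ(s)\,ds\le C|\log(T^*-t)| .
\]
It follows that $\liminf(T^*-t)J(t)<\infty$. Since $J$ is increasing, it also follows that
\[
\tfrac12(T^*-t)J(t)\le\int_0^{(T^*+t)/2}J(s)\,ds\le C|\log(T^*-t)| .
\]
Now \eqref{NJ} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The value $E(0)$ does not depend on $M$. By \eqref{Xn}, $\mu_n\le\mu_1$ and $|\phi_n|\le n\phi$, there is $C_0$ independent of $M$ and $t$ such that
\[
\Pi v(t)\le e^{\nu_2\mu_1t}\big(-M+C_0+C_0J(t)\big)\phi .
\]
Take $M>\max(4C_0,E(0))$. As long as $J\le1$ we have $\Pi v\le-\frac M2\phi$. Then \eqref{energy} gives $E'\le-2MJ'$, and therefore $J\le E(0)/(2M)\le\frac12$. By continuity, $J\le\frac12$ on $[0,T^*)$. Now \eqref{Xn} bounds $\Pi v$ on bounded time intervals, and Lemma \ref{continue} gives $T^*=\infty$.
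\end{proof}

\section{Local Well-Posedness in the Exterior Domain}

Because $r\ge1$, the map $f\mapsto r^{3/2}f$ identifies our spaces $H^m(\Omega)$, $m\le2$, with the unweighted Sobolev spaces of the half-strip $(1,\infty)\times(0,1)$. In particular, the two-dimensional Agmon inequality holds:
\begin{equation}\label{agmon}
\|f\|_{L^\infty}\le C\|f\|^{1/2}\|f\|_{H^2}^{1/2}.
\end{equation}
The Gagliardo--Nirenberg inequality $\|\nabla f\|_{L^4}^2\le C\|f\|_{L^\infty}\|f\|_{H^2}$ gives
\begin{equation}\label{product}
\|fg\|_{H^2}\le C\big(\|f\|_{L^\infty}\|g\|_{H^2}+\|g\|_{L^\infty}\|f\|_{H^2}\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{linear}]
The same map transforms $L$ into $-\partial_r^2+\frac3{4r^2}$ on $L^2(1,\infty)$, with a Robin condition. So $L$ is self-adjoint and bounded below, its graph norm is the one-dimensional $H^2$ norm, and its essential spectrum is $[0,\infty)$. Choose $\lambda$ with $L+\lambda\ge1$. Expansion in $\sin n\pi z$ gives
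\[
\|(L+\Lambda+\lambda)f\|^2=\|(L+\lambda)f\|^2+2\|(L+\lambda)^{1/2}\Lambda^{1/2}f\|^2+\|\Lambda f\|^2\simeq\|f\|_{H^2}^2 .
\]
Hence $B$ is the self-adjoint direct sum of the operators $L+n^2\pi^2$, $n\ge1$. Its quadratic form is
\[
\|\nabla f\|^2-\beta\int_0^1f(1,z)^2\,dz .
\]
This form is unchanged when $f$ is replaced by $|f|$, so $e^{-tB}$ preserves positivity by the Beurling--Deny criterion. The same arguments apply to $A$, which proves (i). They also show that $e^{-tL}$ preserves positivity.

For $\kappa>0$, the $L^2(r^3dr)$ solutions of $f''+\frac3rf'=\kappa^2f$ are the multiples of $K_1(\kappa r)/r$. This function has derivative $-\kappa K_2(\kappa r)/r$. Thus $-\kappa^2$ is an eigenvalue of $L$ exactly when $b(\kappa)=\beta$. Integration by parts shows that
\[
b(\kappa)=\min\Big\{\int_1^\infty(f'^2+\kappa^2f^2)\,r^3dr:\ f(1)=1\Big\},
\]
so $b$ is strictly increasing. By \eqref{betan} its range is $(2,\infty)$. Therefore $L$ has exactly one negative eigenvalue if $\beta>2$, and none otherwise. Since $\sigma(B)=\bigcup_{n\ge1}(\sigma(L)+n^2\pi^2)$, this proves the spectral assertions in (iii), and shows that $0\in\sigma(B)$ exactly when $\beta$ is resonant. The positivity of $(L+\lambda)^{-1}=\int_0^\infty e^{-t(L+\lambda)}dt$ for $\lambda>\kappa^2$ follows as well.

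For nonresonant $\beta$, the numbers $n^2\pi^2/|s+n^2\pi^2|$ are bounded uniformly in $s\in\sigma(L)$ and $n\ge1$. So $P$ is bounded and self-adjoint. Finally, $|B|$ is comparable to $B+\lambda$ for large $\lambda$, and by the trace inequality the form of $B+\lambda$ is equivalent to the square of the $H^1$ norm. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $(u,q)=(u,Bv)\in\mathcal U\times L^2$ as the unknown. The pair $(e^{-\nu_1tA},e^{-\nu_2t\widetilde B})$ is a strongly continuous semigroup on this space. By Lemma \ref{linear}, \eqref{agmon} and \eqref{product}, the map
\[
(u,q)\longmapsto\big(2uB^{-1}q,\ -\Lambda(u^2)\big)
\]
is a bounded quadratic map of the space into itself. The contraction principle gives a unique maximal solution, whose norm tends to infinity at $T^*$ if $T^*<\infty$. By \eqref{product} and Gronwall's inequality, that norm stays bounded on any bounded interval on which $\|u\|_{L^\infty}+\|v\|_{L^\infty}$ is integrable. This proves the theorem.

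We also note that $uv$ is continuous in time with values in $\mathcal U$, and $P(u^2)=B^{-1}\Lambda(u^2)$ is continuous with values in $D(B)$. Hence $u\in C^1([0,T^*);L^2)$, and under (R) also $v\in C^1([0,T^*);L^2)$. This justifies the time differentiations in Sections 3 and 4.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772.

\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} \textbf{201} (2015), 97--157.

\bibitem{CP} Ph. Cl\'ement and L. A. Peletier, An anti-maximum principle for second-order elliptic operators, \emph{J. Differential Equations} \textbf{34} (1979), 218--229.

\bibitem{HJL} T. Y. Hou, T. Jin and P. Liu, Potential singularity for a family of models of the axisymmetric incompressible flow, \emph{J. Nonlinear Sci.} \textbf{28} (2018).

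\bibitem{HL09} T. Y. Hou and Z. Lei, On the stabilizing effect of convection in three-dimensional incompressible flows, \emph{Comm. Pure Appl. Math.} \textbf{62} (2009), 501--564.

\bibitem{HL12} T. Y. Hou and Z. Lei, Finite time blow-up of a 3D model for incompressible Euler equations, arXiv:1203.5151.

\bibitem{HLLWZ} T. Y. Hou, Z. Lei, G. Luo, S. Wang and C. Zou, On finite time singularity and global regularity of an axisymmetric model for the 3D Euler equations, \emph{Arch. Ration. Mech. Anal.} \textbf{212} (2014), 683--706.

\bibitem{HLWZ} T. Y. Hou, Z. Lei, S. Wang and C. Zou, On finite time singularity and global regularity of an axisymmetric model for the 3D Euler equations, arXiv:1203.2980.

\bibitem{HLi} T. Y. Hou and C. Li, Dynamic stability of the three-dimensional axisymmetric Navier--Stokes equations with swirl, \emph{Comm. Pure Appl. Math.} \textbf{61} (2008), 661--697.

\bibitem{HLW} T. Y. Hou, P. Liu and F. Wang, Global regularity for a family of 3D models of the axi-symmetric Navier--Stokes equations, \emph{Nonlinearity} \textbf{31} (2018), arXiv:1708.07536.

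\bibitem{HSW} T. Y. Hou, Z. Shi and S. Wang, On singularity formation of a 3D model for incompressible Navier--Stokes equations, \emph{Adv. Math.} \textbf{230} (2012), 607--641.

\bibitem{HSW2} T. Y. Hou, Z. Shi and S. Wang, On the local well-posedness of a 3D model for incompressible Navier--Stokes equations with partial viscosity, arXiv:1107.1823.

\bibitem{HW} T. Y. Hou and Y. Wang, Blowup analysis for a quasi-exact 1D model of 3D Euler and Navier--Stokes, \emph{Nonlinearity} \textbf{37} (2024), arXiv:2306.04146.

\bibitem{Ka} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} \textbf{16} (1963), 305--330.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{Sh} R. Shahmurov, Vorticity-response blowup in axisymmetric models, arXiv:2604.09949.

\bibitem{Tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} \textbf{17} (1967), 473--483.

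\end{thebibliography}
\end{document}
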